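\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[font=footnotesize]{caption}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\tikzset{vx/.style={circle,draw,fill=white,minimum size=6pt,inner sep=0pt}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmMain}{Theorem~\ref{thm:main}}
\newtheorem*{thmSpread}{Theorem~\ref{thm:spread}}

\title{The Triangulated Pentagon is Geometric-Packable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston, Nie, Verstra\"ete, and Wesolek asked which planar Hamiltonian graphs $G$ have the following property: every complete geometric graph on $n$ vertices contains edge-disjoint plane copies of $G$ that cover all but $o(n^2)$ edges. They left three graphs undecided, a triangulated pentagon and two triangulated hexagons, and conjectured that all three have the property. We prove this for the pentagon. For the hexagons we prove it whenever the vertex sets converge to a distribution with a density; the general case for these two graphs remains open. Our main proof uses linear programming duality and a positive semidefinite form, which telescopes along a walk through the point set.
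\end{abstract}

\section{Introduction}

A \emph{$G$-packing} of a graph $H$ is a family of pairwise edge-disjoint copies of $G$ in $H$. For each fixed $G$, the complete graph $K_n$ has a $G$-packing that misses only $o(n^2)$ edges. This follows from Wilson's decomposition theorem~\cite{Wilson}, and also from the R\"odl Nibble~\cite{Rodl}. Here we consider the same problem when $K_n$ is drawn with straight edges and no copy of $G$ may cross itself.

\subsection{Geometric Graphs}

All of our point sets are finite subsets of $\R^2$ with no three points collinear. Given a point set $P$, the \emph{complete geometric graph} $K(P)$ has vertex set $P$, and its edges are the segments between these points. A subgraph of $K(P)$ is \emph{plane} if it has no pair of crossing edges. We write $e(G)$ for the number of edges of a graph $G$, and $\P(G)$ for the set of its plane straight-line drawings. All graphs that we pack have at least two edges and no isolated vertices.

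Let $P_1,P_2,\ldots$ be point sets with $|P_n|=n$. We say that $\P(G)$ \emph{asymptotically packs} $K(P_n)$ if all but $o(n^2)$ edges of $K(P_n)$ can be covered by edge-disjoint plane copies of $G$. When this holds for every such sequence, $\P(G)$ is \emph{geometric-packable}. The notion is due to Cranston, Nie, Verstra\"ete, and Wesolek~\cite{CNVW}, who proved the following theorem and posed the conjecture after it. The graphs $\Theta_i$ appear in Figure~\ref{fig:theta}.

\begin{thm}[\cite{CNVW}]\label{thm:old}
The sets $\P(C_3)$, $\P(C_4)$, and $\P(\Theta_1)$ are geometric-packable. If $G$ is planar and Hamiltonian and $\P(G)$ is geometric-packable, then $G\in\{C_3,C_4,\Theta_1,\Theta_2,\Theta_3,\Theta_4\}$.
\end{thm}

\begin{conj}[\cite{CNVW}]\label{conj}
Each of $\P(\Theta_2)$, $\P(\Theta_3)$, and $\P(\Theta_4)$ is geometric-packable.
\end{conj}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.95]
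\begin{scope}
\foreach \i in {1,...,4} \node[vx] (a\i) at (90*\i:1) {};
\draw (a1)--(a2)--(a3)--(a4)--(a1)--(a3);
\node at (0,-1.5) {\footnotesize $\Theta_1$};
\end{scope}
\begin{scope}[xshift=3.3cm]
\foreach \i in {1,...,5} \node[vx] (b\i) at (18+72*\i:1) {};
\draw (b1)--(b2)--(b3)--(b4)--(b5)--(b1)--(b3) (b1)--(b4);
\node at (0,-1.5) {\footnotesize $\Theta_2$};
\end{scope}
\begin{scope}[xshift=6.6cm]
\foreach \i in {1,...,6} \node[vx] (c\i) at (30+60*\i:1) {};
\draw (c1)--(c2)--(c3)--(c4)--(c5)--(c6)--(c1) (c3)--(c1)--(c4)--(c6);
\node at (0,-1.5) {\footnotesize $\Theta_3$};
\end{scope}
\begin{scope}[xshift=9.9cm]
\foreach \i in {1,...,6} \node[vx] (d\i) at (30+60*\i:1) {};
\draw (d1)--(d2)--(d3)--(d4)--(d5)--(d6)--(d1) (d3)--(d1)--(d4) (d1)--(d5);
\node at (0,-1.5) {\footnotesize $\Theta_4$};
\end{scope}
\end{tikzpicture}
\caption{The graphs $\Theta_1$, $\Theta_2$, and $\Theta_4$ arise by joining a new vertex to all of a path on $3$, $4$, and $5$ vertices. The graph $\Theta_3$ is the square of a path on $6$ vertices.}
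\label{fig:theta}
\end{figure}

Our main result settles the first case of Conjecture~\ref{conj}.

\begin{thm}\label{thm:main}
The set $\P(\Theta_2)$ is geometric-packable. Hence, for every planar Hamiltonian graph $G$ other than $\Theta_3$ and $\Theta_4$, the set $\P(G)$ is geometric-packable if and only if $G$ is $C_3$, $C_4$, $\Theta_1$, or $\Theta_2$.
\end{thm}

We have not been able to prove the other two cases in full. We do prove them for point sets that are spread over the plane. Say that $P_n$ \emph{converges to a density} if the uniform distribution on $P_n$ converges weakly to an absolutely continuous probability measure on $\R^2$. For example, this holds almost surely for independent uniform points in a square.

\begin{thm}\label{thm:spread}
If $P_n$ converges to a density, then both $\P(\Theta_3)$ and $\P(\Theta_4)$ asymptotically pack $K(P_n)$.
\end{thm}

\subsection{Earlier Work}

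For points in convex position, all three cases of Conjecture~\ref{conj} were verified in~\cite{CNVW}, using packings that are invariant under rotation. Nie, Surya, and Zeng~\cite{NSZ} went on to show that every convex geometric graph with cyclic chromatic number at most $4$ asymptotically packs the convex complete graphs. Their proof combines fractional packings, Farkas' lemma, and the nibble, and we also use these three tools. Both papers rely on the cyclic symmetry of convex position, which an arbitrary point set lacks. To our knowledge, no case of Conjecture~\ref{conj} was known before. A related line of research concerns packing plane spanning trees into $K(P)$; see~\cite{BHRW,BG,OO}.

The rest of the paper is organized as follows. In Section~\ref{sec:sufficient}, we reduce packability to an inequality about edge weights, and we attach a positive semidefinite form to each weighting. We prove Theorem~\ref{thm:main} in Section~\ref{sec:pentagon} and Theorem~\ref{thm:spread} in Section~\ref{sec:hexagons}. Section~\ref{sec:conclude} lists some open problems.

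\section{A Sufficient Condition for Geometric-Packability}
\label{sec:sufficient}

\subsection{Fractional Packings and Covers}

A \emph{fractional packing} of $K(P)$ gives nonnegative weights to the plane copies of $G$, so that the copies through each edge have total weight at most $1$. A \emph{$G$-cover} is a function $w:E(K(P))\to[0,\infty)$ whose sum over each plane copy of $G$ is at least $e(G)$. Let $\bar w$ be the average value of $w$, and let $\tau_G(P)$ be the minimum of $\bar w$ over all $G$-covers. Taking $w\equiv1$ shows that $\tau_G(P)\le1$. By linear programming duality, the maximum total weight of a fractional packing is $\tau_G(P)\binom{|P|}{2}/e(G)$.

For packings with unrestricted copies, Haxell and R\"odl~\cite{HR} showed that the fractional and integer optima are asymptotically equal. Since we allow only plane copies, we use the following form of the nibble instead.

\begin{thm}[Kahn~\cite{Kahn}]\label{thm:kahn}
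For each integer $r\ge2$ and each $\epsilon>0$, there is $\gamma>0$ with the following property. Let $\varphi$ be a fractional matching of an $r$-uniform hypergraph, and suppose that $\sum_{A\ni u,v}\varphi(A)\le\gamma$ for all distinct vertices $u$ and $v$. Then the hypergraph has a matching of size at least $(1-\epsilon)\sum_A\varphi(A)$.
\end{thm}

\begin{lem}\label{lem:round}
Let $Q_{n,k}$ be a uniformly random $k$-element subset of $P_n$. If
\[
\lim_{k\to\infty}\ \liminf_{n\to\infty}\ \E\,\tau_G(Q_{n,k})=1,
\]
then $\P(G)$ asymptotically packs $K(P_n)$.
\end{lem}

\begin{proof}
Fix $k\ge3$. For each $k$-element set $Q\subseteq P_n$, take a maximum fractional packing $\varphi_Q$ of $K(Q)$, and let $\varphi:=\binom{n-2}{k-2}^{-1}\sum_Q\varphi_Q$. This is a fractional packing of $K(P_n)$ with total weight $\E\,\tau_G(Q_{n,k})\binom n2/e(G)$. Two distinct edges span at least three points, so the copies containing both have total weight at most $\binom{n-3}{k-3}/\binom{n-2}{k-2}=(k-2)/(n-2)$. Apply Theorem~\ref{thm:kahn} to the hypergraph whose vertices are the edges of $K(P_n)$ and whose hyperedges are the plane copies of $G$. We get a packing that covers a proportion at least $\E\,\tau_G(Q_{n,k})-o(1)$ of the edges. Now let $k\to\infty$.
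\end{proof}

\subsection{From Covers to Semidefinite Forms}

We view a measure on a finite set $S$ as a vector in $\R^S$, and we identify each point of $S$ with the unit mass at that point. For $\alpha\in\R^S$, let $|\alpha|:=\sum_v\alpha(v)$. Inequalities between measures are meant pointwise. The next lemma uses the optimization method of Motzkin and Straus~\cite{MS}, with a large diagonal added to keep the optimal measure spread out.

\begin{lem}\label{lem:form}
Let $|P|=k$ and let $w:E(K(P))\to[0,\infty)$. Define a symmetric bilinear form $W$ on $\R^P$ by $W(u,v):=w(uv)$ for distinct $u,v\in P$, and $W(u,u):=\sqrt k$. There exist a probability measure $\mu$, with support $S\subseteq P$, and a number $m\le\bar w+1/\sqrt k$ such that
\begin{enumerate}
\item[(i)] the form $\ip\alpha\beta:=W(\alpha,\beta)-m|\alpha||\beta|$ is positive semidefinite on $\R^S$;
\item[(ii)] $\ip\mu\alpha=0$ for all $\alpha\in\R^S$; and
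\item[(iii)] $\mu(v)\le m/\sqrt k$ for all $v\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a probability measure $\mu$ on $P$ that minimizes $W(\mu,\mu)$, and let $m$ be the minimum. Comparing with the uniform measure gives $m\le\bar w+1/\sqrt k$. If $\beta\in\R^S$ and $|\beta|=0$, then $\mu+\epsilon\beta$ is a probability measure for all $\epsilon$ near $0$. So minimality gives $W(\mu,\beta)=0$ and $W(\beta,\beta)\ge0$. Given $\alpha\in\R^S$, apply this to $\beta:=\alpha-|\alpha|\mu$. We get $W(\mu,\alpha)=m|\alpha|$, which is (ii), and $\ip\alpha\alpha=W(\beta,\beta)\ge0$, which is (i). Finally, $\sqrt k\,\mu(v)\le W(\mu,v)=m$, since $w\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:pentagon}

Given a $\Theta_2$-cover, we must show that the number $m$ in Lemma~\ref{lem:form} is at least $1-o(1)$. We do this by producing copies of $\Theta_2$ on which $\ip\cdot\cdot$ has an average that is essentially nonpositive. Throughout, $\|\alpha\|^2$ means $\ip\alpha\alpha$.

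We first sketch the idea. By Lemma~\ref{lem:form}(ii), the edges from one point $s$ contribute nothing if their other ends are distributed according to $\mu$. Suppose that $s$ still needs edges to a measure $\sigma$, and that $s$ is on the convex hull. Split $\sigma$ into three equal wedges around $s$, pick a random point in each, and join these to $s$ and to each other as a fan. To complete a copy of $\Theta_2$, attach the median point $h$ of the middle wedge to one of the two edges that miss $s$. Let $X$ be the distribution of the middle point, and $Y$ the average of the distributions of the other two. The edges at $s$ go to $\sigma=X+2Y$, and those at $h$ go to $\eta=X+Y$. The last two edges contribute
\[
2\ip XY=\|\sigma\|^2-\|\eta\|^2-3\|Y\|^2\le\|\sigma\|^2-\|\eta\|^2.
\]
Now $h$ needs edges to a measure of the form $c\mu-\eta$, which has the same norm as $\eta$. So we repeat with $h$ in place of $s$, and the errors telescope.

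The difficulty is that $h$ need not be on the hull. In general there is a fourth wedge, opposite the middle one. To handle it we use two more kinds of copies, which come from quadrilaterals that surround $s$.

\subsection{Two Preliminary Lemmas}

The size of the fourth wedge is governed by a parameter $t\in[0,1]$; the sketch above is the case $t=0$. Let
\begin{equation}\label{eq:param}
z:=\tfrac34t,\qquad x:=1-\tfrac14t^2,\qquad \rho:=z(1-t),\qquad g:=(1-t)(1-\tfrac t2),\qquad y:=3-x-z.
\end{equation}
Direct calculation gives
\begin{equation}\label{eq:ident}
g+z+\rho=x,\qquad 2(g+z)+\rho=y,\qquad 1\le x+z\le\tfrac32.
\end{equation}
Since $x\ge\frac34$ and $\rho\le\frac3{16}$, we also have
\begin{equation}\label{eq:half}
g+z=x-\rho\ge x/2\ge\tfrac38.
\end{equation}

Our first lemma finds the wedges. They play the role of the four ham-sandwich regions used for $\Theta_1$ in~\cite{CNVW}, but here the center is prescribed. A \emph{random direction in} an arc $A$ is one drawn from the restriction of the given measure to $A$, normalized.

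\begin{lem}\label{lem:wedges}
Let $\lambda$ be a measure on the unit circle with total mass $3$ and bounded density. Suppose that $\lambda(I)+\lambda(-I)>0$ for each arc $I$ of positive length. There exist $t\in[0,1]$ and two lines through the center, which cut the circle into arcs $A_1,A_2,A_3,A_4$ in counterclockwise order, such that the masses $a_i:=\lambda(A_i)$ satisfy
\[
a_1=x,\qquad a_2=g+z+\rho p,\qquad a_3=z,\qquad a_4=g+z+\rho(1-p).
\]
Here $p:=1/2$ if $z=0$. Otherwise $p$ is the probability that, for independent random directions in $A_1$ and $A_3$, the arc between them that contains $A_2$ is longer than $\pi$.
\end{lem}

\begin{proof}
For $\theta\in\R$ and $\beta\in[0,\pi]$, let $A_1:=[\theta,\theta+\beta]$, let $A_2:=[\theta+\beta,\theta+\pi]$, and let $A_3:=-A_1$ and $A_4:=-A_2$. The quantity
\[
\max\{a_1,a_3\}+\tfrac49\min\{a_1,a_3\}^2
\]
is continuous in $(\theta,\beta)$. It is strictly increasing in $\beta$, because $a_1$ and $a_3$ are nondecreasing and their sum is strictly increasing. It equals $0$ when $\beta=0$ and is at least $3/2$ when $\beta=\pi$. So it equals $1$ for a unique $\beta=\beta(\theta)$, and $\beta(\theta)$ is continuous and has period $\pi$.

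For this $\beta$, we have $\min\{a_1,a_3\}\le3/4$. Let $t:=\frac43\min\{a_1,a_3\}$; now the minimum is $z$ and the maximum is $x$. Define $p$ as in the statement, and let
\[
f(\theta):=a_2-a_4-\rho(2p-1).
\]
Where $z>0$, the probability $p$ is continuous in $\theta$. As $z\to0$, also $\rho\to0$. Thus $f$ is continuous. Replacing $\theta$ by $\theta+\pi$ swaps $A_1$ with $A_3$, swaps $A_2$ with $A_4$, and replaces $p$ by $1-p$. Hence $f(\theta+\pi)=-f(\theta)$, and $f$ has a zero $\theta$. Adding $\pi$ to $\theta$ if needed, we assume that $a_1=x$ and $a_3=z$. Finally, $a_2+a_4=y=2(g+z)+\rho$, and together with $f(\theta)=0$ this gives the values of $a_2$ and $a_4$.
\end{proof}

Our second lemma extends the inequality in the sketch to all $t$.

\begin{lem}\label{lem:ineq}
Let $X,Y,Z,D$ be vectors in a real vector space with a positive semidefinite symmetric form. Let $t\in[0,1]$ and $\iota\in[-\rho,\rho]$. Define
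\begin{gather*}
\sigma:=xX+yY+Z+\iota D,\qquad \eta:=g(X+Y),\qquad U:=(1-\tfrac t2)X+(3-t)Y,\\
R:=2(x+z)\ip XY+2\ip ZU+z\bigl(\|Y\|^2-\|D\|^2\bigr).
\end{gather*}
Then $R\le\|\sigma\|^2-\|\eta\|^2$.
\end{lem}

\begin{proof}
We eliminate $Z$ and $D$ by completing squares. First,
\begin{align*}
\|\sigma\|^2-2\ip ZU&=\|\sigma-U\|^2-\|U\|^2+2\ip U{\sigma-Z}\\
&\ge-\|U\|^2+2\ip U{xX+yY}+2\iota\ip UD.
\end{align*}
Second, $2\iota\ip UD+z\|D\|^2\ge-z(1-t)^2\|U\|^2$, since $|\iota|\le z(1-t)$. So $\|\sigma\|^2-\|\eta\|^2-R$ is at least
\[
2\ip U{xX+yY}-\bigl(1+z(1-t)^2\bigr)\|U\|^2-g^2\|X+Y\|^2-2(x+z)\ip XY-z\|Y\|^2.
\]
Substituting~\eqref{eq:param} turns this into $c_1\|X\|^2+2c_2\ip XY+c_3\|Y\|^2$, where
\begin{align*}
c_1&=t\,(1-\tfrac t2)^2\bigl(3-t-\tfrac34(1-t)^2\bigr),\\
c_2&=\tfrac t8\bigl(t(1-t)(22-16t+3t^2)-2\bigr),\\
c_3&=2-\tfrac34t+\tfrac14t(1-t)^2\bigl(2-t-3(3-t)^2\bigr).
\end{align*}
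The last factor of $c_1$ is at least $3-t-(1-t)=2$, so $c_1\ge t/2$. Since $0\le t(1-t)(22-16t+3t^2)\le22/4$, we have $-t/2\le c_2\le t/2$. Since $t(1-t)^2\le4/27$, we have
\[
c_3\ge2-\tfrac34t-(1-\tfrac t3)^2=1-\tfrac t{12}-\tfrac{t^2}9\ge\tfrac12.
\]
Thus $c_2^2\le t/4\le c_1c_3$, and the expression is nonnegative.
\end{proof}

\subsection{One Step of the Walk}

In this subsection, $S$ is a point set, $\ip\cdot\cdot$ is a positive semidefinite symmetric form on $\R^S$, and $\mu$ is a probability measure on $S$ with $\mu(v)\le\delta\le1/4$ for all $v$.

A \emph{placement} is a map $T:V(\Theta_2)\to S$, and its \emph{cost} is $\sum_{uv\in E(\Theta_2)}\ip{T(u)}{T(v)}$. It is \emph{good} if it is injective and yields a plane copy of $\Theta_2$; otherwise it is \emph{bad}. A \emph{family} $\F$ assigns a nonnegative weight to each placement, and $\cost(\F)$ is the weighted sum of their costs. A \emph{state} is a pair $(s,\sigma)$, where $s\in S$ and $\sigma$ is a measure on $S$ with $|\sigma|=3$ and $\sigma\le5\mu$.

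\begin{lem}\label{lem:step}
For each state $(s,\sigma)$, there exist a family $\F$, a point $h\in S$, and a measure $\eta$ on $S$ such that
\begin{enumerate}
\item[(a)] $\F$ has total weight at least $1$, and its bad placements have total weight at most $210\delta$;
\item[(b)] $|\eta|\le2$ and $\eta\le(3+|\eta|)\mu$; and
\item[(c)] $\cost(\F)\le\ip s\sigma+\ip h\eta+\|\sigma\|^2-\|\eta\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin by turning $\sigma$ into a continuous measure on the directions from $s$. Let $S'$ be the support of $\sigma$ with $s$ removed, and let $\epsilon:=\sigma(s)/3$. Since $\sigma(v)\le5/4$ for all $v$, we have $\epsilon<1$ and $|S'|\ge2$. By general position, the directions of the vectors $\pm(v-s)$, with $v\in S'$, are distinct. Choose closed arcs $I_v$, with the direction of $v-s$ interior to $I_v$, so that the arcs $\pm I_v$ cover the circle and have disjoint interiors. Form $\lambda$ by spreading mass $\sigma(v)/(1-\epsilon)$ uniformly over each $I_v$. Apply Lemma~\ref{lem:wedges} to $\lambda$, which gives $t$, $p$, and $A_1,\ldots,A_4$.

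Independently for each $i$, choose a random direction $\theta_i$ in $A_i$ and a point $v_i$ as follows. With probability $\epsilon$, let $v_i:=s$. Otherwise let $v_i$ be the point $v$ with $\theta_i\in I_v$. Let $\alpha_i$ be the distribution of $v_i$. (If $z=0$, then $v_3$ is never used, and we omit every term involving $\alpha_3$.) By construction,
\begin{equation}\label{eq:sigma}
\sigma=a_1\alpha_1+a_2\alpha_2+a_3\alpha_3+a_4\alpha_4.
\end{equation}
Let $d$ be the first direction in $A_1$ that splits $A_1$ into two arcs of equal mass. This direction is in the support of $\lambda$, so $d\in I_h$ for some $h\in S'$.

Let $q$ be the probability that the arc between $\theta_2$ and $\theta_4$ containing $A_3$ is longer than $\pi$. The family $\F$ is the sum of the distributions of three random placements, multiplied by the weights listed below; see Figure~\ref{fig:types}. All coins are independent of everything else.

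\begin{description}
\item[Type I, weight $g$.] Take the path $v_4v_1v_2$, and join $s$ to its three vertices. Join $h$ to $v_1$. Also join $h$ to $v_2$ if $\theta_1$ precedes $d$ in $A_1$, and to $v_4$ otherwise.
\item[Type II, weight $z+\rho$.] Take the cycle $v_1v_2v_3v_4$ and the chord $v_1v_3$. Join $s$ to $v_2$ if the arc between $\theta_1$ and $\theta_3$ containing $A_2$ is longer than $\pi$, and to $v_4$ otherwise. Also join $s$ to one of $v_1$ and $v_3$, using a coin that picks $v_3$ with probability $z(1-q)/(z+\rho)$.
\item[Type III, weight $z$.] Take the cycle $v_1v_2v_3v_4$ and the chord $v_2v_4$. Join $s$ to $v_3$ if the arc between $\theta_2$ and $\theta_4$ containing $A_3$ is longer than $\pi$, and to $v_1$ otherwise. Also join $s$ to one of $v_2$ and $v_4$, using a coin that picks $v_2$ with probability $1-p$.
\end{description}
Each of these graphs is formed from $\Theta_1$ by joining a new vertex to both ends of an edge of its $4$-cycle. So each is $\Theta_2$.

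\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.95,every label/.style={font=\footnotesize}]
\begin{scope}
\draw[gray,dashed,thin] (60:2.2)--(240:2) (120:2.2)--(300:2);
\node[vx,label=below:{$s$}] (s) at (0,0) {};
\node[vx,label=right:{$v_1$}] (v1) at (.35,1.4) {};
\node[vx,label=below:{$v_2$}] (v2) at (-1.6,.4) {};
\node[vx,label=below:{$v_4$}] (v4) at (1.6,.4) {};
\node[vx,label=above:{$h$}] (h) at (-.15,1.9) {};
\draw (v4)--(v1)--(v2) (v1)--(h)--(v2);
\draw[red,very thick] (v4)--(s)--(v2) (s)--(v1);
\node at (0,-2.4) {\footnotesize Type I};
\end{scope}
\begin{scope}[xshift=4.8cm]
\draw[gray,dashed,thin] (60:2.2)--(240:2) (120:2.2)--(300:2);
\node[vx,label=below left:{$s$}] (s) at (0,0) {};
\node[vx,label=above:{$v_1$}] (v1) at (.5,1.6) {};
\node[vx,label=left:{$v_2$}] (v2) at (-1.6,.5) {};
\node[vx,label=below:{$v_3$}] (v3) at (.5,-1.5) {};
\node[vx,label=right:{$v_4$}] (v4) at (1.6,.5) {};
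\draw (v1)--(v2)--(v3)--(v4)--(v1)--(v3);
\draw[red,very thick] (v1)--(s)--(v2);
\node at (0,-2.4) {\footnotesize Type II};
\end{scope}
\begin{scope}[xshift=9.8cm]
\draw[gray,dashed,thin] (60:2.2)--(240:2) (120:2.2)--(300:2);
\node[vx,label=right:{$s$}] (s) at (0,0) {};
\node[vx,label=above:{$v_1$}] (v1) at (.5,1.6) {};
\node[vx,label=left:{$v_2$}] (v2) at (-1.6,.5) {};
\node[vx,label=below:{$v_3$}] (v3) at (.5,-1.5) {};
\node[vx,label=right:{$v_4$}] (v4) at (1.6,.5) {};
\draw (v2)--(v3)--(v4)--(v1)--(v2)--(v4);
\draw[red,very thick] (v3)--(s)--(v2);
\node at (0,-2.4) {\footnotesize Type III};
\end{scope}
\end{tikzpicture}
\caption{The three types of placements. The dashed lines bound the four wedges, and the edges at $s$ are red.}
\label{fig:types}
\end{figure}

\medskip
\noindent\emph{Proof of (a).} By~\eqref{eq:ident}, the total weight is $g+2z+\rho=x+z\in[1,\frac32]$.

We claim that every injective placement of positive weight is plane. Since the arcs $\pm I_v$ have disjoint interiors, the directions $\pm(v_i-s)$ almost surely have the same cyclic order as the directions $\pm\theta_i$. In Type I, the direction of $h-s$ likewise takes the place of $d$. Any two consecutive arcs $A_i$ form a half-circle. So the counterclockwise angle at $s$ from $v_i$ to $v_{i+1}$ is less than $\pi$ (indices are modulo $4$), and the segment $v_iv_{i+1}$ lies in the wedge spanned by this angle.

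In Type II, the four edges of the cycle lie in four wedges with disjoint interiors. So they cross neither each other nor any segment $sv_i$. The chord shares an endpoint with each of them, and with one of the two edges at $s$. The other edge at $s$ lies in the angle between $v_1$ and $v_3$ that exceeds $\pi$, while the chord lies in the complementary angle. So the placement is plane. Type III is symmetric. For Type I, suppose by symmetry that $h$ is joined to $v_2$. Now the counterclockwise order around $s$ is $v_4,v_1,h,v_2$. The triangle $sv_4v_1$ lies in the wedge from $v_4$ to $v_1$. All other edges lie in the wedge from $v_1$ to $v_2$, and these form the plane cycle $sv_1hv_2$ with the chord $v_1v_2$. This proves the claim.

It remains to bound the probability that two vertices coincide. For $i\in\{1,2,4\}$, we have $a_i\ge3/8$ by~\eqref{eq:half}. So~\eqref{eq:sigma} gives $\alpha_i(v)\le\frac83\cdot5\delta\le14\delta$ for all $v\in S$. Hence $v_i$ equals any one other vertex of the placement with probability at most $14\delta$. Also $h\ne s$, and $v_3=s$ with probability $\epsilon\le5\delta/3$. There are $10$ pairs of vertices, so the bad placements have total weight at most $\frac32\cdot10\cdot14\delta=210\delta$.

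\medskip
\noindent\emph{Proof of (b).} Let $\eta:=g\alpha_1+\frac g2(\alpha_2+\alpha_4)$, so $|\eta|=2g\le2$. We have $a_1=x$ and, by~\eqref{eq:half}, $a_2,a_4\ge x/2$. Thus~\eqref{eq:sigma} gives $\eta\le(g/x)\sigma$. Since $g/x=(1-t)/(1+t/2)\le1-t$, we get
\[
\eta\le(5-5t)\mu\le(5-3t+t^2)\mu=(3+|\eta|)\mu.
\]

\noindent\emph{Proof of (c).} We divide the edges into three classes: those at the vertex labeled $s$, those at the vertex labeled $h$, and the rest. In every type, the decision to join $s$ or $h$ to $v_i$ is independent of $v_i$. So each edge $sv_i$ has expected cost $\ip s{\alpha_i}$, given that it is present, and similarly for $hv_i$. Summing over Types I, II, and III, the total weights with which the edges $sv_i$ are present are
\begin{align*}
sv_1&:\quad g+\bigl(z+\rho-z(1-q)\bigr)+z(1-q)=a_1,\\
sv_2&:\quad g+(z+\rho)p+z(1-p)=a_2,\\
sv_3&:\quad z(1-q)+zq=a_3,\\
sv_4&:\quad g+(z+\rho)(1-p)+zp=a_4.
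\end{align*}
By~\eqref{eq:sigma}, the edges at $s$ contribute $\ip s\sigma$. Since $d$ bisects $A_1$, the edges at $h$ contribute $\ip h\eta$. The remaining edges contribute
\[
R:=g\ip{\alpha_1}{\alpha_2+\alpha_4}+(2z+\rho)\ip{\alpha_1+\alpha_3}{\alpha_2+\alpha_4}+(z+\rho)\ip{\alpha_1}{\alpha_3}+z\ip{\alpha_2}{\alpha_4}.
\]
Let
\[
X:=\alpha_1,\qquad Y:=\tfrac12(\alpha_2+\alpha_4),\qquad Z:=z\alpha_3,\qquad D:=\tfrac12(\alpha_2-\alpha_4),\qquad \iota:=a_2-a_4.
\]
Note that $|\iota|\le\rho$, that $z+\rho=z(2-t)$, and that $2z+\rho=z(3-t)$. Together with~\eqref{eq:ident} and~\eqref{eq:sigma}, this shows that $\sigma$, $\eta$, and $R$ are exactly as in Lemma~\ref{lem:ineq}. Hence $R\le\|\sigma\|^2-\|\eta\|^2$, which proves (c).
\end{proof}

\subsection{Completing the Proof}

\begin{prop}\label{prop:frac}
If $P$ is a set of $k\ge16$ points, then $\tau_{\Theta_2}(P)\ge1-211/\sqrt k$.
\end{prop}

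\begin{proof}
Let $w$ be a $\Theta_2$-cover of $K(P)$, and take $\mu$, $S$, $m$, and $\ip\cdot\cdot$ from Lemma~\ref{lem:form}. It suffices to show that $m\ge1-210/\sqrt k$, so assume that $m<1$. By Lemma~\ref{lem:form}(iii), we can apply Lemma~\ref{lem:step} with $\delta:=1/\sqrt k$.

Choose $s_0\in S$ arbitrarily, and let $\sigma_0:=3\mu$. Given a state $(s_i,\sigma_i)$, take $\F_i$, $h_i$, and $\eta_i$ from Lemma~\ref{lem:step}, and let
\[
s_{i+1}:=h_i\qquad\text{and}\qquad\sigma_{i+1}:=(3+|\eta_i|)\mu-\eta_i.
\]
By (b), this is again a state. Let $\Psi_i:=\ip{s_i}{\sigma_i}+\|\sigma_i\|^2$. Lemma~\ref{lem:form}(ii) gives $\Psi_{i+1}=-\ip{h_i}{\eta_i}+\|\eta_i\|^2$. So (c) says that
\[
\cost(\F_i)\le\Psi_i-\Psi_{i+1}.
\]

On the other hand, each good placement has cost at least $7-7m$, because $w$ is a cover. Each bad placement has cost at least $-7m$, because $W$ has nonnegative entries. So (a) gives $\cost(\F_i)\ge7(1-m-210\delta)$. Summing over $i\in\{0,\ldots,N-1\}$, we get
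\[
7N(1-m-210\delta)\le\Psi_0-\Psi_N.
\]
The set of states is compact, so the right side is bounded independently of $N$. Letting $N\to\infty$ gives $m\ge1-210\delta$.
\end{proof}

For convenience, we restate our main theorem.

\begin{thmMain}
The set $\P(\Theta_2)$ is geometric-packable. Hence, for every planar Hamiltonian graph $G$ other than $\Theta_3$ and $\Theta_4$, the set $\P(G)$ is geometric-packable if and only if $G$ is $C_3$, $C_4$, $\Theta_1$, or $\Theta_2$.
\end{thmMain}

\begin{proof}
By Proposition~\ref{prop:frac}, the hypothesis of Lemma~\ref{lem:round} holds for $\Theta_2$ and every sequence $P_n$. This proves the first statement. The second follows from the first and Theorem~\ref{thm:old}.
\end{proof}

\section{Proof of Theorem~\ref{thm:spread}}
\label{sec:hexagons}

We prove the theorem for a larger class of graphs. A \emph{$3$-track layout}~\cite{DPW} of $G$ partitions $V(G)$ into three linearly ordered independent sets, called \emph{tracks}, so that no two edges $uv$ and $u'v'$ have $u<u'$ in one track and $v>v'$ in another. We use the standard drawing of such a layout (see~\cite{BDDEW}). Take three rays from a point $o$ through the corners of a triangle that has $o$ in its interior, and put each track, in order, on its own ray. Edges with no common endpoint are then disjoint. So every small enough perturbation into general position gives a plane drawing of $G$.

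\begin{prop}\label{prop:track}
If $G$ has a $3$-track layout and $P_n$ converges to a density, then $\P(G)$ asymptotically packs $K(P_n)$.
\end{prop}

\begin{proof}
Let $\nu$ be the limit measure. We first show that $\tau_G(P_n)\to1$. Fix $\epsilon>0$, and name the vertices of $G$ as $1,\ldots,r$ so that each track is increasing. All distances between distributions below are in total variation.

Let $u_1,u_2,u_3$ be independent points with distribution $\nu$, and let $o$ be their centroid. Given $\gamma>0$, put each vertex $j$ of track $i$ at $y_j:=o+(1+j\gamma)(u_i-o)$. Almost surely, this is a drawing of the kind described above. Consider an edge $jj'$, say between tracks $1$ and $2$. The triple $(y_j,y_{j'},u_3)$ is the image of $(u_1,u_2,u_3)$ under a linear map of $\R^6$ that tends to the identity as $\gamma\to0$. Invertible linear changes of variables act continuously on $L^1(\R^6)$. So we can fix $\gamma$ such that, for every edge $jj'$, the distribution of $(y_j,y_{j'})$ is within $\epsilon$ of $\nu\times\nu$.

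Next choose a square grid so fine that the following holds with probability at least $1-\epsilon$: the points $y_j$ lie in distinct cells, and moving them arbitrarily within their cells keeps nonadjacent edges disjoint. Choose finitely many cells, each of positive measure, with total measure at least $1-\epsilon$. Independently for each $j$, define $y'_j\in P_n$ as follows. If $y_j$ lies in a chosen cell, then $y'_j$ is a uniformly random point of $P_n$ in that cell. Otherwise $y'_j$ is a uniformly random point of $P_n$.

The proportion of $P_n$ in each cell tends to the measure of that cell. So for large $n$ the rule above is well defined, and it sends $\nu$ to a distribution within $2\epsilon$ of the uniform distribution on $P_n$. Hence, for each edge $jj'$, the pair $(y'_j,y'_{j'})$ is within $5\epsilon$ of uniform on $P_n\times P_n$. Each $y_j$ lies in a chosen cell with probability at least $1-2\epsilon$. So the points $y'_j$ form a plane copy of $G$ with probability at least $1-(2r+1)\epsilon$.

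Let $w$ be an optimal $G$-cover of $K(P_n)$. We can assume that $w\le e(G)$, and we give weight $0$ to each pair of equal points. Computing the expected weight of our random copy gives
\[
e(G)\bigl(1-(2r+1)\epsilon\bigr)\le e(G)\bigl(\bar w+5\epsilon\,e(G)\bigr).
\]
Since $\epsilon$ is arbitrary, $\tau_G(P_n)\to1$.

Finally, we check the hypothesis of Lemma~\ref{lem:round}. Let $Q_k$ consist of the first $k$ terms of a sequence of independent points with distribution $\nu$. As a function of a $k$-tuple of points, $\tau_G$ is bounded, and it is locally constant away from the null set of tuples that are not in general position. So weak convergence gives $\E\,\tau_G(Q_{n,k})\to\E\,\tau_G(Q_k)$ as $n\to\infty$. Almost surely, $Q_k$ itself converges to $\nu$ as $k\to\infty$, and so $\tau_G(Q_k)\to1$ by what we just proved. By bounded convergence, $\E\,\tau_G(Q_k)\to1$.
\end{proof}

\begin{thmSpread}
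If $P_n$ converges to a density, then both $\P(\Theta_3)$ and $\P(\Theta_4)$ asymptotically pack $K(P_n)$.
\end{thmSpread}

\begin{proof}
If $\Theta_3$ is the square of the path $u_1\cdots u_6$, then $(u_1,u_4)$, $(u_2,u_5)$, $(u_3,u_6)$ is a $3$-track layout. If $\Theta_4$ is formed by joining $v$ to the path $u_1\cdots u_5$, then $(v)$, $(u_1,u_3,u_5)$, $(u_2,u_4)$ is a $3$-track layout. Now apply Proposition~\ref{prop:track}.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclude}

We end with three questions.

\begin{enumerate}
\item Are $\P(\Theta_3)$ and $\P(\Theta_4)$ geometric-packable? These are the last two cases of the classification. Unlike $\Theta_2$, they leave no room for loss. Split $n$ points in convex position into three equal arcs, so that about $1/3$ of all edges lie within an arc. Each plane hexagon has at least three sides within arcs, which is already $1/3$ of the edges of $\Theta_3$ or $\Theta_4$. So almost every copy in an asymptotic packing must attain this minimum, wherever the arcs begin. For $\Theta_2$ the corresponding fraction is only $2/7$.
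\item How many edges must a $\P(\Theta_2)$-packing leave uncovered? Proposition~\ref{prop:frac} bounds the uncovered weight in an optimal fractional packing by $O(n^{3/2})$, but for integer packings our proof gives only $o(n^2)$. The constructions in~\cite{CNVW} leave $O(n)$ edges for $C_4$ and $O(n\log n)$ edges for $\Theta_1$.
\item Is convex position always the hardest case? This was asked in~\cite{CNVW}, and Theorem~\ref{thm:main} is consistent with a positive answer. Lemmas~\ref{lem:round} and~\ref{lem:form} do not depend on the choice of $G$, so they may also be useful for graphs that are not Hamiltonian.
\end{enumerate}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BDDEW} M.~J. Bannister, W.~E. Devanny, V.~Dujmovi\'c, D.~Eppstein, and D.~R. Wood. Track layouts, layered path decompositions, and leveled planarity. arXiv:1506.09145.

\bibitem{BG} A.~Biniaz and A.~Garc\'ia. Packing plane spanning trees into a point set. arXiv:1803.02385.

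\bibitem{BHRW} P.~Bose, F.~Hurtado, E.~Rivera-Campo, and D.~R. Wood. Partitions of complete geometric graphs into plane trees. \emph{Comput. Geom.}, 34:116--125, 2006.

\bibitem{CNVW} D.~W. Cranston, J.~Nie, J.~Verstra\"ete, and A.~Wesolek. On asymptotic packing of geometric graphs. arXiv:2111.03933.

\bibitem{DPW} V.~Dujmovi\'c, A.~P\'or, and D.~R. Wood. Track layouts of graphs. arXiv:cs/0407033.

\bibitem{HR} P.~E. Haxell and V.~R\"odl. Integer and fractional packings in dense graphs. \emph{Combinatorica}, 21:13--38, 2001.

\bibitem{Kahn} J.~Kahn. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms}, 8:149--157, 1996.

\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.}, 17:533--540, 1965.

\bibitem{NSZ} J.~Nie, E.~Surya, and J.~Zeng. On asymptotic packing of convex geometric and ordered graphs. arXiv:2207.11624.

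\bibitem{OO} J.~Obenaus and J.~Orthaber. Edge partitions of complete geometric graphs (Part 1). arXiv:2108.05159.

\bibitem{Rodl} V.~R\"odl. On a packing and covering problem. \emph{European J. Combin.}, 6:69--78, 1985.

\bibitem{Wilson} R.~M. Wilson. Decompositions of complete graphs into subgraphs isomorphic to a given graph. In \emph{Proceedings of the Fifth British Combinatorial Conference}, pages 647--659, 1976.

\end{thebibliography}}

\end{document}
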